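\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}

\title{Short proofs for ordered Ramsey numbers of\\ nested matchings versus triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $NM^<_n$ be the ordered matching with $n$ pairwise nested edges.
Balko and Poljak disproved a conjecture of Rohatgi by showing that
$4n+1\le r_<(NM^<_n,K^<_3)\le(3+\sqrt5)n+1$ for all $n\ge6$.
We give a one-page proof of this theorem.
It uses a coloring built from eight intervals and yields the stronger lower bound $4n-1+2\lfloor(2n-1)/11\rfloor$, which raises the leading constant from $4$ to $48/11$.
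In consequence, some $k$-queue graphs have chromatic number at least $24k/11$.

We also prove by hand that $r_<(NM^<_4,K^<_3)=16$ and $r_<(NM^<_5,K^<_3)=20$.
These values were originally obtained with a SAT solver.
\end{abstract}

\section{Introduction}

An \emph{ordered graph} is a graph with a linear order on its vertices, and copies of ordered graphs are required to respect the order.
We write $K^<_N$ for the complete ordered graph on $\{1,\dots,N\}$.
The \emph{ordered Ramsey number} $r_<(G^<,H^<)$ is the least $N$ for which a red $G^<$ or a blue $H^<$ appears however the edges of $K^<_N$ are colored red and blue.
The systematic study of these numbers began with Balko, Cibulka, Kr\'al and Kyn\v{c}l~\cite{bckk} and with Conlon, Fox, Lee and Sudakov~\cite{cfls}; see the survey~\cite{survey}.

One question raised in~\cite{cfls} is how fast $r_<(M^<,K^<_3)$ can grow when $M^<$ is a matching.
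Rohatgi~\cite{rohatgi} obtained a nearly linear bound for matchings without crossings.
His starting point was the \emph{nested matching} $NM^<_n$, which consists of $n$ edges $\{x_i,y_i\}$ with
\[x_0<x_1<\dots<x_{n-1}<y_{n-1}<\dots<y_1<y_0 .\]
Throughout, we abbreviate $r_n=r_<(NM^<_n,K^<_3)$.
Rohatgi proved $4n-1\le r_n\le 6n$ and conjectured that the lower bound is exact.
Balko and Poljak refuted the conjecture for every $n\ge4$ and also lowered the upper bound.

\begin{thm}[\cite{bp}]\label{thm:bp}
We have $r_n\le(3+\sqrt5)n+1$ for all $n\ge1$ and $r_n\ge4n+1$ for all $n\ge6$.
In addition, $r_4=16$ and $r_5=20$.
\end{thm}

For the bound $4n+1$, they cover the red entries of an explicit matrix by $n-1$ monotone lattice paths.
The paths are given by a picture for $n=6$ and extended by induction, and blue triangles are excluded one family of edges at a time.
The values of $r_4$ and $r_5$ rest on a computer search.
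We know of no other proof of Theorem~\ref{thm:bp} and of no improvement of its leading constants.
Recent work on nested matchings includes further computations~\cite{bdss}, and results on cyclic orders and on monotone paths~\cite{kpy}.

Nested matchings also arise in graph layouts.
By a theorem of Heath and Rosenberg~\cite{hr}, a graph is a \emph{$k$-queue graph} exactly when some ordering of it contains no $NM^<_{k+1}$.
Dujmovi\'c and Wood~\cite{dw} asked for the largest chromatic number $\chi_k$ of such a graph and observed that $2k+1\le\chi_k\le4k$.
Theorem~\ref{thm:bp} gives $\chi_k\ge2k+2$ for $k\ge3$~\cite{bp}.

\section{Our results}

We prove all parts of Theorem~\ref{thm:bp} from first principles.

\subsection{General bounds}

We start with the upper bound.

\begin{thm}\label{thm:upper}
Every $n\ge1$ satisfies $r_n<(3+\sqrt5)n-1$.
\end{thm}

The ingredients are the known ones: Rohatgi's bound on blue degrees~\cite{rohatgi}, and the grouping of edges by the sum of their endpoints used in~\cite{dw,bp}.
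We only shorten the calculation, by counting blue edges instead of red ones.
The main simplification is in the lower bound.

\begin{thm}\label{thm:lower}
Every $n\ge1$ satisfies
\[r_n\ge 4n-1+2\left\lfloor\frac{2n-1}{11}\right\rfloor .\]
In particular, $r_n\ge4n+1$ for $n\ge6$.
\end{thm}

Our coloring is derived from that of Balko and Poljak.
After some blue edges are added, their blue graph becomes a blow-up of the $8$-vertex Wagner graph, so it is visibly triangle-free.
A red nested matching is then ruled out by following five of its edges from the outside in.
This needs no lattice paths, induction or pictures.
It also allows the small parts of the blow-up to be scaled, which gives the better constant.

\begin{cor}\label{cor:queue}
Every $k\ge1$ satisfies $\chi_k\ge2k+1+\lfloor(2k+1)/11\rfloor$.
\end{cor}

\subsection{Exact values}

We also remove the computer from the rest of Theorem~\ref{thm:bp}.

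\begin{thm}\label{thm:exact}
We have $r_4=16$ and $r_5=20$.
\end{thm}

The inequality $r_5\le20$ takes a case analysis of about two pages, and the other three inequalities take a few lines each.
Theorems~\ref{thm:upper} and~\ref{thm:lower} do not depend on this part.

\subsection{An open problem}

The leading constant now lies between $48/11\approx4.36$ and $3+\sqrt5\approx5.24$.
We have no reason to think that the Wagner graph is the best pattern to blow up.

\begin{problem}
Is $r_n=48n/11+o(n)$?
\end{problem}

\section{General bounds}

Here we prove Theorems~\ref{thm:upper} and~\ref{thm:lower} and Corollary~\ref{cor:queue}.
A coloring is \emph{$n$-avoiding} if it has no red $NM^<_n$ and no blue triangle.
All intervals are intervals of integers.
The \emph{length} of an edge $\{x,y\}$ is $|x-y|$.
The edges of a copy of $NM^<_n$ are denoted by $e_i=\{x_i,y_i\}$ as in the introduction, so $e_0$ is the outermost one.
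Since $n-1-i$ edges lie inside $e_i$, we have
\begin{equation}\label{eq:length}
y_i-x_i\ge 2n-1-2i .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:upper}}

Take an $n$-avoiding coloring of $K^<_N$ with $N=r_n-1$, and put $k=n-1$ and $M=N-2k$.
We may assume $M\ge1$.
Group the edges $\{x,y\}$ by the value of $x+y$.
Each group is a nested matching, so it has at most $k$ red edges.
A group with $q\ge1$ edges inside $[k+1,N-k]$ has $k$ further edges around them, and hence at least $q$ blue edges.
So there are at least $\binom M2$ blue edges in total.

The blue neighbors of a vertex form a red clique, so there are at most $2n-1$ of them.
Therefore $M(M-1)\le(2n-1)(M+2n-2)$, that is,
\[(M-n)^2\le5n^2-6n+2<5n^2 .\]
It follows that $r_n=M+2n-1<(3+\sqrt5)n-1$.\qed

\subsection{Proofs of Theorem~\ref{thm:lower} and Corollary~\ref{cor:queue}}
\label{subsec:lower}

Put $m=2n-1$ and $s=\lfloor m/11\rfloor$.
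We construct an $n$-avoiding coloring on $2m+2s$ vertices.
Split the vertices into eight consecutive intervals:
\begin{align*}
A&=(0,2s], & S&=(2s,3s], & B&=(3s,m-2s], & Z&=(m-2s,m+s],\\
Z'&=(m+s,m+4s], & B'&=(m+4s,2m-s], & S'&=(2m-s,2m], & A'&=(2m,2m+2s].
\end{align*}
Color blue all edges in
\begin{equation}\label{eq:pattern}
\begin{gathered}
(A\cup B)\times(A'\cup B'),\qquad B\times Z,\qquad B'\times Z',\\
S\times(Z\cup Z'\cup A'),\qquad S'\times(Z\cup Z'\cup A),
\end{gathered}
\end{equation}
and color the other edges red.
Reversing the vertex order swaps each interval with its primed partner and preserves the coloring.

There is no blue triangle.
Indeed, the blue neighborhood of a vertex of $S\cup S'$ spans no blue edge, and the rest of the blue graph is bipartite with parts $A\cup B\cup Z'$ and $A'\cup B'\cup Z$.

Suppose that $e_0,\dots,e_{n-1}$ is a red $NM^<_n$.
Note that $4s\le n-1$.
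We find an index $j\in\{3s,4s\}$ with
\begin{equation}\label{eq:goal}
x_j>2j-2s\qquad\text{and}\qquad y_j\le m+s .
\end{equation}

First, let $x_0\in A$.
As $e_0$ is red, $y_0\le m+4s$.
Hence $x_{2s}>2s$ and $y_{2s}\le m+2s$, while~\eqref{eq:length} gives $y_{2s}>m-2s$.
Thus $y_{2s}\in Z\cup Z'$, and so $x_{2s}\notin S$, that is, $x_{2s}>3s$.
Moving $s$ edges inwards, we get~\eqref{eq:goal} with $j=3s$.

By symmetry, we may now assume $x_0\notin A$ and $y_0\notin A'$.
Then $x_s>3s$ and $y_s\le2m-s$.
The red edge $e_s$ does not join $B$ to $B'$, so by symmetry again we may assume $y_s\le m+4s$.
Moving $3s$ edges inwards, we get~\eqref{eq:goal} with $j=4s$.

Finally, \eqref{eq:goal} and the inequality $y_j-x_j\ge m-2j$ give
\[m-2s<y_j\le m+s\qquad\text{and}\qquad 3s<x_j\le s+2j\le9s\le m-2s .\]
So $e_j$ joins $B$ to $Z$ and is blue, a contradiction.
Hence $r_n\ge2m+2s+1=4n-1+2s$.\qed

\begin{proof}[Proof of Corollary~\ref{cor:queue}]
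We argue as in~\cite{bp}.
For $n=k+1$, the red graph above is a $k$-queue graph with $2m+2s$ vertices and no independent set of size three.
It therefore needs at least $m+s$ colors.
\end{proof}

\section{Exact values}

This section proves Theorem~\ref{thm:exact}.

\subsection{Proof of the lower bounds in Theorem~\ref{thm:exact}}

To show $r_4\ge16$, color $K^<_{15}$ so that the blue edges $\{x,y\}$ with $x<y$ are the following.
\[
\begin{array}{c|l@{\qquad}c|l}
x & y & x & y\\ \hline
1,2 & 10,11,12,13,14,15 & 6 & 9,10,11,13\\
3 & 6,7,15 & 7 & 10,11,14\\
4 & 7,12,13,15 & 8 & 11,12,14\\
5 & 8,9,10,13,15 & 9 & 12,14
\end{array}
\]
The first two vertices of a blue triangle would be one of $(3,6)$, $(3,7)$, $(4,7)$, $(5,8)$, $(5,9)$, $(6,9)$.
In each case the two lists are disjoint, so there is no such triangle.

Suppose that there is a red $NM^<_4$.
If $x_0\le2$, then $y_0\le9$ and $e_2\subseteq[3,7]$.
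Otherwise $e_0$ lies in $[3,14]$ or $[6,15]$, so $e_1$ lies in $[4,13]$ or $[7,14]$.
Being red and of length at least $5$, the edge $e_1$ then lies in $[4,11]$, $[5,12]$ or $[7,13]$.
Altogether, $e_2$ lies in one of $[3,7]$, $[5,10]$, $[6,11]$, $[8,12]$.
But $e_2$ has length at least $3$, and all such edges in these intervals are blue.

To show $r_5\ge20$, color $K^<_{19}$ by the rule~\eqref{eq:pattern} with
\[A=\{1,2\},\ S=\{3\},\ B=[4,7],\ Z=\{8\},\ Z'=[9,11],\ B'=[12,18],\ S'=\emptyset,\ A'=\{19\}.\]
As in Subsection~\ref{subsec:lower}, there is no blue triangle.
Suppose that there is a red $NM^<_5$.
Using~\eqref{eq:length}, we find a blue edge in it.
\begin{itemize}[nosep]
\item If $x_0\le2$, then $y_0\le11$ and $e_2\subseteq[3,9]$. As $e_2$ is red, $e_2=\{4,9\}$, and $e_3=\{5,8\}$ is blue.
\item If $y_0=19$, then $x_0\ge8$, so $e_1\subseteq[9,18]$ joins $Z'$ to $B'$.
\item Otherwise $e_1\subseteq[4,17]$, and $y_1\le11$ or $x_1\ge8$ because $e_1$ is red. In the first case $e_4=\{7,8\}$ is blue. In the second case $e_2\subseteq[9,16]$ joins $Z'$ to $B'$.\qed
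\end{itemize}

\subsection{Proof of the upper bounds in Theorem~\ref{thm:exact}}

We prove, in this order, that $r_2\le7$, $r_3\le11$, $r_4\le16$ and $r_5\le20$.
Clearly $r_1\le3$.
The values for $n\le3$ were known to Rohatgi (see~\cite{bp}).
Our tool is a variant of the standard layering of edges by nesting depth~\cite{hr,rohatgi}.

Fix a $(k+1)$-avoiding coloring of $K^<_N$.
For $k<a<b\le N-k$, let $t_{a,b}$ be the least $j\ge0$ such that $[a-j,b+j]$ contains no red $NM^<_{j+1}$.
Then $t_{a,b}\le k$, and we define the edge
\[f_{a,b}=\{a-t_{a,b},\;b+t_{a,b}\}.\]
We write $x\sim y$ if $\{x,y\}$ is blue, and $x\sim I$ if $x\sim y$ for all $y\in I$.

\begin{lemma}\label{lem:t}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Every edge $f_{a,b}$ is blue.
\item If $[a,b]\subseteq[a',b']$, then $t_{a,b}\le t_{a',b'}$.
\item If $t_{a,b}=j$, then $b-a+1+2j<r_{j+1}$.
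\item If $N\ge4k+3$, then $t_{k+1,N-3k}<k$ and $t_{3k+1,N-k}<k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $j=t_{a,b}$.
By minimality, $j$ nested red edges lie strictly inside $f_{a,b}$, so $f_{a,b}$ is not red.
This is (i), and (ii) and (iii) are immediate from the definition.

For (iv), suppose that $t_{k+1,N-3k}=k$.
By (i) and (ii), $1\sim[N-2k,N]$.
This interval cannot contain the blue edge $f_{N-k-1,N-k}$, so $t_{N-k-1,N-k}=k$.
Then $N\sim[1,N-2k-1]$, which gives a red clique on $2k+2$ vertices, a contradiction.
The second inequality is symmetric.
\end{proof}

By (iii), the bounds $r_1\le3$, $r_2\le7$, $r_3\le11$, $r_4\le16$ give, respectively, that
\begin{equation}\label{eq:gaps}
b-a\ge2,\ 4,\ 6,\ 9\qquad\text{implies}\qquad t_{a,b}\ge1,\ 2,\ 3,\ 4 .
\end{equation}
For a given $k$ we use only the first $k$ of these implications, which have been proved by then.

Below, we apply (i), (ii) and~\eqref{eq:gaps} without comment.
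In particular, if $t$ takes the same value on two nested intervals, then it takes this value on every interval between them.
The phrase ``$x\not\sim y$ via $z$'' means that $z$ is a common blue neighbor of $x$ and $y$.
A conclusion of the form $v\sim I\supseteq f_{a,b}$ exhibits a blue triangle and is a contradiction.
Symmetry always refers to the reflection $v\mapsto N+1-v$.

\paragraph{The case $k=1$, $N=7$.}
By (iv), $t_{2,4}=0$, contrary to~\eqref{eq:gaps}.

\paragraph{The case $k=2$, $N=11$.}
By (iv), $t_{3,5}=t_{7,9}=1$.
Since $t_{4,8}=2$, the triangle $2,6,10$ is blue.

\paragraph{The case $k=3$, $N=16$.}
We have $2\sim14,15$, and $t_{4,7},t_{10,13}\le2$ by (iv).
If $t_{4,6}=2$, then $2\sim8,9$, and $f_{10,13}$, which is $\{8,15\}$ or $\{9,14\}$, forms a triangle with $2$.
So $t_{4,6}=1$, and by symmetry $t_{11,13}=1$.
Now $t_{4,8}=3$ would give $1\sim[11,16]\supseteq f_{12,13}$.
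So $t_{4,8}=2$, and the triangle $2,10,14$ is blue.

\paragraph{The case $k=4$, $N=20$.}
We have $2\sim19$, and $t_{5,8},t_{13,16}\le3$ by (iv).
Moreover,
\begin{equation}\label{eq:59}
t_{14,16}\le2\quad\text{implies}\quad t_{5,9}\le3,
\end{equation}
since otherwise $1\sim[13,20]\supseteq f_{15,16}$.
By symmetry, it suffices to treat two cases.

\medskip\noindent
\emph{Case 1: $t_{5,7}=1$.}
Here $4\sim8$, $f_{5,6}\subseteq[4,7]$ and $f_{6,7}\subseteq[5,8]$.
Also $t_{11,16}\in\{2,3\}$, as $t_{11,16}=4$ gives $20\sim[1,7]\supseteq f_{5,6}$.

\begin{enumerate}[label=(\alph*),leftmargin=*]
\item We have $t_{7,14}=4$.
Otherwise $t_{7,13}=3$ and $4\sim16$.
Then $8\not\sim16$ via $4$, so $t_{10,14}=3$ and $17\sim[4,7]\supseteq f_{5,6}$.
Thus all edges between $\{1,2,3\}$ and $\{18,19,20\}$ are blue.
Let $U$ and $W$ be the sets of vertices with a blue neighbor in the first and in the second triple, respectively.
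Then $U\cap W=\emptyset$.

\item If $t_{11,16}=3$, then $8\sim19$, so $4\not\sim19$ via $8$ and $t_{8,15}=3$.
Hence $t_{11,15}=3$ would give $18\sim[5,8]\supseteq f_{6,7}$.
So $t_{11,15}=2$ and $9\sim17$.

\item We have $t_{5,8}\in\{2,3\}$.
Otherwise $t_{5,8}=t_{6,8}=1$ and $9\sim4,5$.
Then $5\not\sim17$ via $9$, so $t_{8,14}=t_{8,15}=4$.
By (b), $t_{11,16}=2$, and the triangle $4,9,18$ is blue.

\item By (c), $U$ contains $10$ or $11$.
As $t_{14,16}=3$ would put both into $W$, we have $t_{14,16}\le2$.
By~\eqref{eq:59}, the edges $f_{5,8}$ and $f_{5,9}$ then put two of $10,11,12$ into $U$.
If $t_{14,16}=2$, then $f_{13,16}$ and $f_{14,16}$ put two of them into $W$, which is impossible.
So $t_{14,16}=1$, and the mirror images of all statements of Case~1 hold too.

\item By the mirror image of (c), $t_{13,16}\ge2$, so $t_{11,16}=2$ would put $10$ and $11$ into $W$.
Hence $t_{11,16}=3$, and (b) gives $t_{8,15}=3$ and $t_{11,15}=2$.
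Symmetrically, $t_{6,13}=3$ and $t_{6,10}=2$, so $4\sim12,16$.
Now $8\not\sim16$ and $12\not\sim16$ via $4$.
So $t_{10,14}=3$ and $t_{13,15}=2$, which give $17\sim5,6$ and $17\sim10,11$.
The edge $f_{7,9}$ is $\{6,10\}$ or $\{5,11\}$, and it forms a triangle with $17$.
\end{enumerate}

\noindent
\emph{Case 2: $t_{5,7},t_{14,16}\in\{2,3\}$.}
If $t_{5,7}=3$, then $10\not\sim19$ via $2$.
Thus
\begin{equation}\label{eq:57}
t_{5,7}=3\quad\text{implies}\quad t_{13,16}=t_{14,16}=2 .
\end{equation}
So we may assume $t_{14,16}=2$, and then $t_{5,9}\le3$ by~\eqref{eq:59}.
If $t_{5,9}=2$, then $t_{5,7}=2$ and, symmetrically, $t_{12,16}\le3$.
Up to reflection, this leaves two possibilities.
\begin{itemize}[leftmargin=2.5em]
\item[(I)] $t_{5,9}=t_{12,16}=2$.
Then $3\not\sim18$ via $11$, so $t_{7,14}=3$.
\item[(II)] $t_{5,9}=3$ and $t_{14,16}=2$.
Then $2\not\sim18$ via $12$, so $t_{6,14}=3$ and $3\sim15,16,17$.
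The coloring of $[3,17]$ is $4$-avoiding, and (iv) applied to it gives $t_{6,8},t_{12,14}\le2$.
\end{itemize}
In both, $t_{7,14}=3$, and so $4\sim16,17$ and $5\sim17$.

\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $t_{12,14}=1$, then $t_{6,9}\le2$.
This is clear in (I).
In (II), $t_{6,9}=3$ would give $3\sim[12,17]\supseteq f_{13,14}$.

\item We have $t_{11,14}\ge2$.
Otherwise $10\sim14,15$ and $11\sim15$, and by (a) the edge $f_{6,9}$ is $\{4,11\}$ or $\{5,10\}$.
If $t_{8,12}=3$, then $15\sim4,5$, and $f_{6,9}$ forms a triangle with $15$.
So $t_{8,12}=2$ and $6\sim14$.
Then $6\not\sim10$ via $14$, so $t_{7,9}=t_{6,9}=2$ and $4\sim11$.
Then $4\not\sim15$ via $11$, so $t_{7,12}=2$ and $5\sim[11,14]\supseteq f_{12,13}$.

\item We have $t_{13,15}\le2$.
This is clear in (I).
In (II), it suffices by~\eqref{eq:57} to exclude $t_{5,7}=2$.
In that case $9\not\sim16$ via $3$, so $t_{11,14}=3$ by (b), and $17\sim[3,8]\supseteq f_{5,6}$.

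\item We have $t_{6,8}=1$.
Otherwise $t_{6,8}=2$ and $4\sim10$.
In (I), also $4\sim11$, and $f_{12,15}$, which is $\{10,17\}$ or $\{11,16\}$, forms a triangle with $4$.
In (II), $10\not\sim16$ via $4$, so $t_{12,14}=1$, and (a) gives $t_{6,9}=2$ and $4\sim11$.
Then $11\not\sim17$ via $4$, so $t_{13,15}=1$ by (c), and $12\sim16$.
Then $4\not\sim12$ via $16$, so $t_{6,10}=3$ and $3\sim[13,17]\supseteq f_{14,15}$.
\end{enumerate}

By (d), we have $5\sim9$, $f_{6,7}\subseteq[5,8]$ and $f_{7,8}\subseteq[6,9]$.
The following values are now forced in turn.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lll}
Value & Reason & Blue edges obtained\\ \hline
$t_{11,14}=2$ & (b), and $3$ gives $17\sim[4,8]\supseteq f_{6,7}$ & $9\sim16$\\
$t_{8,13}=2$ & $5\not\sim16$ via $9$ & $6\sim14,15$ and $7\sim15$\\
$t_{6,7}=1$ & $6\not\sim7$ via $15$ & $5\sim8$\\
$t_{11,13}=1$ & $2$ gives $15\sim[6,9]\supseteq f_{7,8}$ & $10\sim14$\\
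$t_{8,9}=1$ & $8\not\sim9$ via $5$, and $2$ gives $6\sim[11,15]\supseteq f_{12,13}$ & $7\sim10$\\
$t_{9,12}=t_{10,12}=1$ & $7\not\sim14$ via $10$ & $9\sim13$\\
$t_{14,15}=t_{13,15}=2$ & (c), $14\not\sim15$ via $6$, and $13\not\sim16$ via $9$ & $17\sim11,12$
\end{tabular}
\end{center}
Finally, $f_{7,9}$ is $\{6,10\}$, $\{5,11\}$ or $\{4,12\}$.
The first of these forms a blue triangle with $14$, and each of the other two forms one with $17$.
This contradiction proves $r_5\le20$ and completes the proof of Theorem~\ref{thm:exact}.\qed

\end{document}
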